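\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ZZ}{{\mathscr Z}}
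\newcommand{\GG}{{\mathscr G}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Exact degrees and stable directions for $GL_n(q)$]{Exact degrees and stable directions for the centers of group algebras of $GL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Wang proved that a structure constant of the center of $\Z[GL_n(q)]$ does not depend on $n$ when its reflection length defect $\delta$ vanishes. Kannan and Ryba proved that it is always a polynomial in $q^n$. We show that this polynomial is either zero or of degree exactly $\delta$, with coefficients alternating in sign. This gives the converse of the stability theorem, and it leads to a limit algebra in which every structure constant survives. We then replace the identity blocks adjoined in passing from $n$ to $n+1$ by any completely reducible pair of matrices. We prove that stability holds in this new direction if and only if the pair is rigid, and we again find the exact degree.
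\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Farahat and Higman \cite{FH59} discovered that the class sums of the symmetric groups $S_n$ multiply with coefficients which are polynomials in $n$, and that the coefficients of maximal reflection length are constant. Wang \cite{W04} extended this to wreath products. For the finite general linear groups, the constancy of the top coefficients is the stability theorem of Wan and Wang \cite{WW19}. It has since been carried over to symplectic groups \cite{Oz21} and affine groups \cite{WZ25}.

This paper answers two questions about the theorem of Wan and Wang. Exactly which structure constants are stable, and how fast do the others grow? Which blocks, other than the identity, can be adjoined to the matrices so that stability persists?

\subsection{}

We use the notation of \cite{WW19}, recalled in Section~\ref{sec:prelim}. The conjugacy classes of $GL_\infty(q)$ are indexed by modified types $\bla\in\mP(\Phi)$. The class $\KK_\bla$ has reflection length $\|\bla\|$, and it meets $GL_n(q)$ when $n\ge n_\bla:=\|\bla\|+\ell(\bla^e)$. In the center $\ZZ_n(q)$ of $\Z[GL_n(q)]$ the class sums multiply as
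\[
K_\bla(n)K_\bmu(n)=\sum_{\bnu:\;n_\bnu\le n}a^\bnu_{\bla\bmu}(n)K_\bnu(n).
\]
We call
\[
\delta=\|\bla\|+\|\bmu\|-\|\bnu\|
\]
the \emph{defect}. By \cite[Theorem 3.4]{WW19}, $a^\bnu_{\bla\bmu}(n)$ is independent of $n$ if $\delta=0$. Kannan and Ryba \cite{KR21} proved that it is always a polynomial in $q^n$, and they gave an upper bound for the degree which recovers that theorem; see \cite[Lemma 6.9]{KR21}. Polynomiality had been stated earlier by M\'eliot \cite{M14}; cf.\ \cite[Remark 3.6]{WW19}.

Our first main result determines the degree in all cases.

\begin{thm}[Theorem~\ref{thm:degree}]\label{thm:A}
Suppose $a^\bnu_{\bla\bmu}(n)$ is not identically zero. Then there are an integer $0\le m\le\delta$ and positive rational numbers $b_0,\ldots,b_m$ such that
\[
a^\bnu_{\bla\bmu}(n)=b_0q^{\delta n}-b_1q^{(\delta-1)n}+\cdots+(-1)^mb_mq^{(\delta-m)n}\qquad(n\ge n_\bnu).
\]
Moreover $a^\bnu_{\bla\bmu}(n+1)\ge q^\delta a^\bnu_{\bla\bmu}(n)$ for all $n\ge n_\bnu$. In particular, $a^\bnu_{\bla\bmu}(n)$ is independent of $n$ if and only if $\delta=0$.
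\end{thm}

The theorem rests on a formula (Proposition~\ref{prop:formula}) which expresses $a^\bnu_{\bla\bmu}(n)$ as a positive combination of products of exactly $\delta$ linear factors in $q^n$. We do not use the results of \cite{WW19} or \cite{KR21} in its proof. We also find a sharp bound for the rank $n$ at which it is decided whether the polynomial is zero (Theorem~\ref{thm:threshold}).

The leading coefficients $b_0$ are the structure constants of a filtered algebra $\LL(q)$. Its associated graded algebra is the stable center of \cite{WW19} over $\Q$, and its nonzero structure constants record all products of conjugacy classes in $GL_\infty(q)$ (Theorem~\ref{thm:limit}).

\subsection{}

For a triple $\tau=(\tau_1,\tau_2,\tau_3)$ of ordinary types in $GL_n(q)$, let $A(\tau)$ be the number of factorizations $k=gh$ of a fixed element $k$ of type $\tau_3$, with $g,h$ of types $\tau_1,\tau_2$. Let $N(\tau)$ be the number of these factorizations up to simultaneous conjugation.

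Fix a pair $S=(g_0,h_0)$ in $GL_d(q)$, and let $\sigma$ be the triple of types of $g_0,h_0,g_0h_0$. Adjoining $c$ copies of $S$ along the diagonal turns $\tau$ into a triple $\tau\cup c\sigma$ for $GL_{n+cd}(q)$. The results above concern the case $d=1$, $S=(1,1)$. Let $o(S^c)$ be the number of factorizations of $(g_0h_0)^{\oplus c}$ which are simultaneously conjugate to $S^{\oplus c}$; it equals $1$ for $S=(1,1)$. We call $S$ \emph{rigid} if
\[
\dim Z(g_0)+\dim Z(h_0)+\dim Z(g_0h_0)=d^2+2\dim Z(g_0,h_0),
\]
where $Z$ denotes the commutant in the matrix algebra. For absolutely irreducible pairs this is the numerical rigidity condition of Katz \cite{Ka96}.

\begin{thm}[Theorem~\ref{thm:directions}]\label{thm:B}
For a completely reducible pair $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is rigid.
\item For every $\tau$, the number $N(\tau\cup c\sigma)$ is constant for large $c$.
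\item For every $\tau$, the ratio $A(\tau\cup c\sigma)/o(S^c)$ is a rational function of $q^c$.
\end{enumerate}
In this case the rational function in {\rm(3)} is either zero or of degree exactly
\[
dn+\langle\sigma_3,\tau_3\rangle-\langle\sigma_1,\tau_1\rangle-\langle\sigma_2,\tau_2\rangle,
\]
where $\langle\cdot,\cdot\rangle$ is the dimension of the space of intertwiners.
\end{thm}

Irreducible rigid pairs exist in every dimension (Example~\ref{ex:hyper}). The simplest ones show that the eigenvalue $1$ plays no special role: the structure constants are polynomial, with known exact degrees, in the multiplicities of all eigenvalues at once (Corollary~\ref{cor:eigen}). The product formula conjectured in \cite[Conjecture 5.1]{WW19} has this shape, and we prove it in Proposition~\ref{prop:WW}.

The question behind Theorem~\ref{thm:B} is modeled on Stembridge's extension \cite{St14} of Murnaghan's stability for Kronecker coefficients, where the stable directions were characterized by Stembridge and by Sam and Snowden \cite{SS16}. Our method is different. It combines Scott's formula \cite{Sc77} with universal extensions, a device familiar from tilting theory \cite{Bo81} and quiver varieties \cite{Na98}. We do not classify the stable directions which are not completely reducible; see Section~\ref{sec:disc}.

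\subsection{}

Section~\ref{sec:prelim} fixes notation and collects four lemmas. Section~\ref{sec:degree} contains the proof of Theorem~\ref{thm:A} and the construction of the limit algebra. Theorem~\ref{thm:B} is proved in Section~\ref{sec:directions}. Explicit computations appear in Section~\ref{sec:comp}, and open questions in Section~\ref{sec:disc}.

\section{Conjugacy classes and pairs in $GL_n(q)$}\label{sec:prelim}

This section recalls types and modified types, records two counting formulas, and interprets pairs of matrices as modules over a free group.

\subsection{Types and modified types}

Write $G_n=GL_n(q)$ and $\N=\{0,1,2,\ldots\}$. All dimensions are over $\Fq$. We use the $q$-integers $[m]=(q^m-1)/(q-1)$ and the corresponding $q$-binomial coefficients.

Let $\Phi$ be the set of monic irreducible polynomials $f\ne t$ over $\Fq$. Write $d(f)$ for the degree of $f$, and put $q_f=q^{d(f)}$. Let $\mP(\Phi)$ be the set of finitely supported partition-valued functions on $\Phi$. For $\bla\in\mP(\Phi)$ put
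\[
V_\bla=\bigoplus_{f,i}\Fq[t]/(f^{\bla_i(f)}),\qquad \|\bla\|=\dim V_\bla,\qquad \bla^e=\bla(t-1).
\]
We define $\bla\cup\bmu$ by $V_{\bla\cup\bmu}\cong V_\bla\oplus V_\bmu$, and we set
\[
\langle\bla,\bmu\rangle=\dim\Hom_{\Fq[t]}(V_\bla,V_\bmu)=\sum_{f,i,j}d(f)\min\big(\bla_i(f),\bmu_j(f)\big).
\]
This form is symmetric, and it is additive under $\cup$. The function with value $\lambda$ at $f$ and empty elsewhere is denoted by $\lambda_f$.

An element $g\in GL(V)$ has \emph{type} $\bla$ if $V\cong V_\bla$, with $t$ acting as $g$. Its \emph{modified type} is obtained by subtracting $1$ from each part of $\bla^e$. For $n\ge n_\bla$, the elements of $G_n$ of modified type $\bla$ form one conjugacy class, whose type we denote by $\bla^{\uparrow n}$ and whose sum is $K_\bla(n)$. For $n<n_\bla$ we put $K_\bla(n)=0$.

Write $W_g=(g-1)V$, and let $V^g$ be the fixed space of $g$. The identity
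\begin{equation}\label{eq:cocycle}
gh-1=(g-1)h+(h-1)
\end{equation}
shows that $W_{gh}\subset W_g+W_h$.

\begin{lem}\label{lem:modified}
The modified type $\bla$ of $g$ is the type of $g|_{W_g}$. Moreover, $\dim W_g=\|\bla\|$ and $\dim(W_g\cap V^g)=\ell(\bla^e)$.
\end{lem}

\begin{proof}
It is enough to treat $V=\Fq[t]/(f^m)$. If $f\ne t-1$, then $W_g=V$ and $V^g=0$. If $f=t-1$, then $W_g\cong\Fq[t]/(f^{m-1})$, and $W_g$ contains the line $V^g$ exactly when $m\ge2$.
\end{proof}

\subsection{Two counting formulas}

Put $\varphi_m(t)=\prod_{l=1}^m(1-t^l)$.

\begin{lem}\label{lem:aut}
Let $M=\bigoplus_iM_i^{\oplus m_i}$ be a finite-dimensional module over an $\Fq$-algebra, with the $M_i$ indecomposable and pairwise nonisomorphic. Let $Q_i$ be the order of the residue field of $\End M_i$. Then
\[
|\Aut M|=q^{\dim\End M}\prod_i\varphi_{m_i}(Q_i^{-1}).
\]
\end{lem}

\begin{proof}
The quotient of $\End M$ by its radical is $\prod_i\mathrm{Mat}_{m_i}(\mathbb F_{Q_i})$. An endomorphism is invertible if and only if its image there is.
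\end{proof}

\begin{lem}\label{lem:maps}
Let $D_1,D_2$ be subspaces of a space $D$, of codimensions $r_1\ge r_2$, and let $r_0$ be the codimension of $D_1+D_2$. Put $z=q^b$. The number of linear maps $\phi:\Fq^b\to D$ with $\im\phi+D_1=D=\im\phi+D_2$ is
\[
z^{\dim D-r_1-r_2+r_0}\prod_{l=0}^{r_1-1}(z-q^l)\prod_{l=r_0}^{r_2-1}(z-q^l).
\]
\end{lem}

\begin{proof}
The condition says that the transpose of $\phi$ is injective on the annihilators $D_1^\perp$ and $D_2^\perp$. These have dimensions $r_1,r_2$ and meet in dimension $r_0$. Choose the transpose first on $D_1^\perp$, then on a complement of $D_1^\perp\cap D_2^\perp$ in $D_2^\perp$, and finally on a complement of $D_1^\perp+D_2^\perp$.
\end{proof}

\subsection{Pairs as modules}

Let $\Gamma$ be the free group on $\gamma_1,\gamma_2$, and put $\gamma_3=\gamma_1\gamma_2$. From now on a \emph{module} is a finite-dimensional $\Fq\Gamma$-module. Isomorphism classes of modules are the same as pairs $(g,h)$ up to simultaneous conjugation. The \emph{type} of a module is the triple of types of $\gamma_1,\gamma_2,\gamma_3$. Write $\hom(X,Y)=\dim\Hom_\Gamma(X,Y)$.

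An extension $0\to Y\to Z\to X\to0$ is \emph{locally split} if it splits over each of the cyclic groups $\langle\gamma_i\rangle$. In that case $Z$ has the same type as $X\oplus Y$. The classes of locally split extensions form a subspace of $\Ext^1_\Gamma(X,Y)$. Its dimension $p(X,Y)$ is additive in each argument.

A \emph{triple of size $n$} is a triple $\tau=(\tau_1,\tau_2,\tau_3)$ in $\mP(\Phi)$ with $\|\tau_i\|=n$ for all $i$. For triples $\sigma,\tau$ of sizes $d,n$, put
\[
\chi(\sigma,\tau)=\sum_{i=1}^3\langle\sigma_i,\tau_i\rangle-dn.
\]
This is additive under $\cup$, taken componentwise. The next lemma is Scott's formula \cite{Sc77}; we include the short proof.

\begin{lem}\label{lem:scott}
If $X,Y$ have types $\sigma,\tau$, then
\[
\hom(X,Y)+\hom(Y,X)=\chi(\sigma,\tau)+p(X,Y).
\]
\end{lem}

\begin{proof}
Let $H=\Hom_{\Fq}(X,Y)$, so that $\Ext^1_\Gamma(X,Y)=H^1(\Gamma,H)$. Put $H_i=(\gamma_i-1)H$, which has dimension $dn-\langle\sigma_i,\tau_i\rangle$. A cocycle is given by arbitrary values $u_1,u_2$ at $\gamma_1,\gamma_2$. It is locally split if and only if $u_1\in H_1$, $u_2\in H_2$ and $u_1+\gamma_1u_2\in H_3$.

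The map $(u_1,u_2)\mapsto u_1+\gamma_1u_2$ sends $H_1\oplus H_2$ onto $H_1+H_2$. This space contains $H_3$, and its annihilator is $(H^*)^\Gamma\cong\Hom_\Gamma(Y,X)$. Hence the locally split cocycles form a space of dimension $\sum_i\dim H_i-dn+\hom(Y,X)$. The coboundaries form a subspace of dimension $dn-\hom(X,Y)$. Subtracting gives the formula.
\end{proof}

\section{The exact degree of the structure constants}\label{sec:degree}

In this section we derive a product formula for $a^\bnu_{\bla\bmu}(n)$, deduce Theorem~\ref{thm:A}, and construct the limit algebra. Throughout, $\bla,\bmu,\bnu$ are modified types with defect $\delta$.

\subsection{A product formula}

Fix $k_0\in GL(V_0)$ of modified type $\bnu$, where $\dim V_0=n_\bnu$, and put $W=(k_0-1)V_0$. A \emph{seed} $\fs$ consists of the following data:
\begin{itemize}
\item a subspace $U_0$ with $W\subset U_0\subset V_0$, and an integer $i\ge0$;
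\item subspaces $X,Y$ of $V'=V_0\oplus\Fq^i$ with $X+Y=U_0\oplus\Fq^i$;
\item elements $g',h'\in GL(V')$ with $g'h'=k_0\oplus1$.
\end{itemize}
Writing $D=X\cap Y$, we require that
\begin{equation}\label{eq:seed}
W_{g'}+D=X,\qquad W_{h'}+D=Y,
\end{equation}
and that $g'|_X$ and $h'|_Y$ have types $\bla$ and $\bmu$.

Put $s=\dim U_0/W$. Since $\dim X=\|\bla\|$, $\dim Y=\|\bmu\|$ and $\dim W=\|\bnu\|$, we have
\begin{equation}\label{eq:dimD}
\dim D=\delta-s-i.
\end{equation}
In particular $i\le\delta$, so there are finitely many seeds, and there are none if $\delta<0$. Let $r_1\ge r_2$ be the codimensions in $D$ of the two subspaces $D\cap W_{g'}$ and $D\cap W_{h'}$, and let $r_0$ be the codimension of their sum. Define
\[
P_\fs(x)=x^{\delta-i-r_1-r_2+r_0}\prod_{l=0}^{i+r_1-1}(x-q^l)\prod_{l=i+r_0}^{i+r_2-1}(x-q^l),
\qquad
w_\fs=\frac{q^{-i(\delta-i)}}{|G_i|}.
\]
As $r_1+r_2-r_0\le\dim D$, each $P_\fs$ is a monic polynomial of degree $\delta$.

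\begin{prop}\label{prop:formula}
For every $n\ge n_\bnu$, we have
\[
a^\bnu_{\bla\bmu}(n)=\sum_\fs w_\fs P_\fs(q^{n-n_\bnu}),
\]
where the sum is over all seeds.
\end{prop}

\begin{proof}
Put $m=n-n_\bnu$ and $x=q^m$. Let $V=V_0\oplus\Fq^m$ and $k=k_0\oplus1$. We must count the factorizations $k=gh$ with $g,h$ of modified types $\bla,\bmu$. We sort them by the subspace $U=W_g+W_h$, which contains $W$ by \eqref{eq:cocycle}.

Let $U_0$ be the projection of $U$ to $V_0$, let $I=U\cap\Fq^m$, and put $i=\dim I$ and $s=\dim U_0/W$. The subspaces $U\supset W$ with given $U_0$ and $I$ are the graphs of the linear maps $U_0/W\to\Fq^m/I$. So the number of $U$ with given $U_0$ and $i$ is
\begin{equation}\label{eq:countU}
q^{s(m-i)}\qbinom mi=\frac{q^{-si}}{|G_i|}\,x^s\prod_{l=0}^{i-1}(x-q^l).
\end{equation}
They are permuted transitively by the maps $(v,v')\mapsto(v,\theta v+zv')$, where $z\in G_m$ and $\theta:V_0\to\Fq^m$ is linear with $\theta(W)=0$. These maps commute with $k$. It therefore suffices to count the factorizations with $U=U_0\oplus\Fq^i$. Write $V=V'\oplus\Fq^{m-i}$, where $V'=V_0\oplus\Fq^i$.

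Given such a factorization, put $X=W_g$ and $Y=W_h$. Since $U\subset V'$, the elements $g,h$ restrict to elements $g',h'\in GL(V')$, and
\begin{equation}\label{eq:h}
h(v,v')=(h'v+\phi v',\,v')
\end{equation}
for a linear map $\phi:\Fq^{m-i}\to V'$. Then $(k-h)(v,v')=\big((g'-1)h'v-\phi v',\,0\big)$. As $g-1=(k-h)h^{-1}$, we obtain
\begin{equation}\label{eq:images}
W_g=W_{g'}+\im\phi,\qquad W_h=W_{h'}+\im\phi.
\end{equation}
In particular $\im\phi\subset X\cap Y$. By Lemma~\ref{lem:modified}, $(U_0,i,X,Y,g',h')$ is a seed.

Conversely, take a seed and a linear map $\phi:\Fq^{m-i}\to D$. Define $h$ by \eqref{eq:h}, and put $g=kh^{-1}$. Then \eqref{eq:images} holds. By \eqref{eq:seed}, we have $W_g=X$ and $W_h=Y$ if and only if $\phi$ maps onto both $D/(D\cap W_{g'})$ and $D/(D\cap W_{h'})$. When this is so, $g$ and $h$ have modified types $\bla$ and $\bmu$ by Lemma~\ref{lem:modified}.

Hence the factorizations giving rise to a fixed seed are counted by Lemma~\ref{lem:maps}, with $z=q^{-i}x$. By \eqref{eq:dimD}, their number is
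\[
q^{-i(\delta-s-i)}\,x^{\delta-s-i-r_1-r_2+r_0}\prod_{l=i}^{i+r_1-1}(x-q^l)\prod_{l=i+r_0}^{i+r_2-1}(x-q^l).
\]
Multiplying by \eqref{eq:countU} gives $w_\fs P_\fs(x)$. Seeds with $i>m$ do not arise from factorizations, and for them $P_\fs(q^m)=0$. The proposition follows.
\end{proof}

\subsection{The converse of the stability theorem}

\begin{thm}\label{thm:degree}
Suppose $a^\bnu_{\bla\bmu}(n)\ne0$ for some $n$, and let $n_\bnu+u_0$ be the least such $n$. Then $0\le u_0\le\delta$, and the following hold for all $n\ge n_\bnu$.
\begin{enumerate}
\item There are an integer $0\le m\le\delta$ and positive rational numbers $b_0,\ldots,b_m$, independent of $n$, such that
\[
a^\bnu_{\bla\bmu}(n)=\sum_{j=0}^m(-1)^jb_jq^{(\delta-j)n}.
\]
\item We have $a^\bnu_{\bla\bmu}(n+1)\ge q^\delta a^\bnu_{\bla\bmu}(n)$, and
\[
\big(1-[\delta]q^{n_\bnu-n}\big)\,b_0q^{\delta n}\le a^\bnu_{\bla\bmu}(n)\le b_0q^{\delta n}.
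\]
\item There are positive integers $\beta_{u_0},\ldots,\beta_\delta$, independent of $n$, such that
\[
a^\bnu_{\bla\bmu}(n)=\sum_{j=u_0}^\delta\beta_j\qbinom{n-n_\bnu}{j}.
\]
\end{enumerate}
In particular, $a^\bnu_{\bla\bmu}(n)$ is independent of $n$ if and only if $\delta=0$. If $\delta>0$, it takes no nonzero value twice.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:formula} there is at least one seed. For a seed $\fs$ put $u=i+r_1$, so that $u\le\delta$. The roots of $P_\fs$ are $1,q,\ldots,q^{u-1}$, together with $\delta-u$ further roots, each of which is $0$ or one of these. Let $x=q^{n-n_\bnu}$. Then $P_\fs(x)=0$ if $n-n_\bnu<u$, and otherwise $x$ exceeds every root of $P_\fs$. Thus $u_0$ is the minimum of $u$ over all seeds.

(1) The coefficient of $x^{\delta-j}$ in $P_\fs$ is $(-1)^j$ times the $j$th elementary symmetric function of the roots. That function is positive if $j$ is at most the number of nonzero roots, and it is zero otherwise. All the $P_\fs$ have the same degree and all the $w_\fs$ are positive, so there is no cancellation in the sum.

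(2) We have $x^{-\delta}P_\fs(x)=\prod_\rho(1-\rho/x)$, the product being over the roots. By the first paragraph, this lies in $[0,1]$ and is nondecreasing in $n$. The sum of the roots is at most $[\delta]$. So the product is at least $1-[\delta]/x$ when $n-n_\bnu\ge u$. When $n-n_\bnu<u$ the same bound holds, because then $x\le[\delta]$. Now sum over the seeds, using $b_0q^{\delta n}=x^\delta\sum_\fs w_\fs$.

(3) Put $\pi_j=\prod_{l<j}(x-q^l)=|G_j|\qbinom{n-n_\bnu}{j}$. For $j\ge u$ and a root $\rho$ of $P_\fs$, we have
\[
(x-\rho)\pi_j=\pi_{j+1}+(q^j-\rho)\pi_j,\qquad q^j-\rho>0.
\]
Starting from $\pi_u$, we find that $P_\fs$ is a combination of $\pi_u,\ldots,\pi_\delta$ with strictly positive coefficients. This gives the expansion, with $\beta_j>0$. Evaluating at $n-n_\bnu=u_0,\ldots,\delta$ gives a unitriangular integer system for the $\beta_j$, so they are integers.

The last two assertions follow from (1) and (2).
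\end{proof}

\begin{rem}
There is no such theorem for $S_n$. The coefficient of the identity in the square of the sum of transpositions is $\binom n2$. The coefficient of a $3$-cycle in the square of the sum of $3$-cycles is $3n-8$. Both have defect $2$.
\end{rem}

\subsection{Detecting the zero polynomial}

By Theorem~\ref{thm:degree}, a structure constant which vanishes at $n=n_\bnu+\delta$ vanishes identically. We now give a bound which is symmetric in the three classes. Put
\[
r=\|\bla\|+\|\bmu\|+\|\bnu\|,\qquad L=\max\big(\ell(\bla^e),\ell(\bmu^e),\ell(\bnu^e)\big).
\]
Let $\epsilon=1$ if $q=2$, and $\epsilon=0$ otherwise.

\begin{thm}\label{thm:threshold}
If $a^\bnu_{\bla\bmu}(n)\ne0$ for some $n$, then $a^\bnu_{\bla\bmu}(n)\ne0$ for all $n\ge n_*:=\lfloor r/2\rfloor+L+\epsilon$. For each $q$ there are triples for which $n_*$ cannot be lowered.
\end{thm}

\begin{proof}
Let $V$ be a module of dimension $n>n_*$ on which $\gamma_1,\gamma_2,\gamma_3$ have modified types $\bla,\bmu,\bnu$. It suffices to find such a module of dimension $n-1$. Lemma~\ref{lem:scott}, applied to the trivial module and $V$, gives
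\[
\dim V^\Gamma+\dim(V^*)^\Gamma\ge2n-r\ge2(L+\epsilon)+1.
\]
Passing to the contragredient module replaces each of the three classes by its inverse, and it changes neither $r$ nor $L$. So we may assume that $\dim V^\Gamma\ge L+\epsilon+1$.

By Lemma~\ref{lem:modified}, each $V^\Gamma\cap W_{\gamma_i}$ has dimension at most $L$. The union of these three subspaces has at most $3q^L-2<q^{L+\epsilon+1}$ elements. Choose $v\in V^\Gamma$ outside it. The projection $V\to V/\Fq v$ maps each $W_{\gamma_i}$ isomorphically and $\gamma_i$-equivariantly onto the corresponding subspace of the quotient. By Lemma~\ref{lem:modified}, the quotient has the same modified types as $V$.

For $q>2$, take $\bnu$ empty and let $\KK_\bmu$ be the class inverse to $\KK_\bla$. Then $n_*=n_\bla$, which cannot be lowered. For $q=2$, take $\bla=\bmu=\bnu=(1)_{t-1}$. Then $n_*=3$, while $a^\bnu_{\bla\bmu}(n)=2^n-4$ by Example~\ref{ex:refl}.
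\end{proof}

\subsection{The limit algebra}

Recall that the stable center $\GG(q)$ of \cite{WW19} is the graded ring with basis $K_\bla$, $\bla\in\mP(\Phi)$, whose structure constants are those of defect zero.

\begin{thm}\label{thm:limit}
The limits
\[
b^\bnu_{\bla\bmu}=\lim_{n\to\infty}q^{-\delta n}a^\bnu_{\bla\bmu}(n)\in\Q_{\ge0}
\]
exist, and $b^\bnu_{\bla\bmu}>0$ if and only if $\KK_\bnu\subset\KK_\bla\KK_\bmu$ in $GL_\infty(q)$. The rule $L_\bla L_\bmu=\sum_\bnu b^\bnu_{\bla\bmu}L_\bnu$ defines a commutative associative $\Q$-algebra $\LL(q)$ with basis $\{L_\bla\}$. It is filtered by $\|\bla\|$, with associated graded algebra $\Q\otimes_\Z\GG(q)$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:degree}(1). The numbers $q^{-\delta n}a^\bnu_{\bla\bmu}(n)$ are the structure constants of $\Q\otimes\ZZ_n(q)$ in the basis $q^{-n\|\bla\|}K_\bla(n)$. Each instance of commutativity or associativity involves a finite set of them which is independent of $n$, so it passes to the limit. Finally, $b^\bnu_{\bla\bmu}$ is zero for $\delta<0$, and it is the stable structure constant for $\delta=0$.
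\end{proof}

\section{Stability in rigid directions}\label{sec:directions}

In this section we prove Theorem~\ref{thm:B}. We first establish a normal form for the modules in a rigid direction, and then we count their automorphisms.

\subsection{Rigid modules}

For a module $V$, put
\[
o(V)=|\Aut_{\gamma_3}V|\big/|\Aut_\Gamma V|,
\]
where $\Aut_{\gamma_3}V$ is the centralizer of $\gamma_3$ in $GL(V)$. The centralizer of an element $k$ acts on the factorizations $k=gh$. The orbits correspond to isomorphism classes of modules, and the orbit belonging to $V$ has size $o(V)$. So $N(\tau)$ is the number of isomorphism classes of modules of type $\tau$, and
\begin{equation}\label{eq:A}
A(\tau)=\sum_{V\text{ of type }\tau}o(V),
\end{equation}
the sum being over these classes. In this notation $a^\bnu_{\bla\bmu}(n)=A(\bla^{\uparrow n},\bmu^{\uparrow n},\bnu^{\uparrow n})$.

By Lemma~\ref{lem:scott}, a module $S$ is rigid in the sense of the introduction if and only if $p(S,S)=0$. For triples $\sigma,\tau$ of sizes $d,n$, put
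\[
\delta(\sigma,\tau)=2\langle\sigma_3,\tau_3\rangle-\chi(\sigma,\tau)=dn+\langle\sigma_3,\tau_3\rangle-\langle\sigma_1,\tau_1\rangle-\langle\sigma_2,\tau_2\rangle.
\]
When $\sigma$ is the type of the trivial module, this is the defect.

\subsection{A normal form}

Let $S_1,\ldots,S_s$ be pairwise nonisomorphic simple modules whose direct sum is rigid, so that $p(S_a,S_b)=0$ for all $a,b$. Let $S_a$ have type $\sigma^a$ and dimension $d_a$. Its endomorphism ring is a field, of order $q_a=q^{e_a}$ say. By Lemma~\ref{lem:scott},
\begin{equation}\label{eq:orth}
\chi(\sigma^a,\sigma^b)=2\hom(S_a,S_b)=\begin{cases}2e_a&\text{if }a=b,\\0&\text{if }a\ne b.\end{cases}
\end{equation}
Fix a triple $\tau$ of size $n$, and put $\chi_a=\chi(\sigma^a,\tau)$. For $\bc\in\N^s$, write
\[
S^\bc=\bigoplus_aS_a^{\oplus c_a},\qquad \tau[\bc]=\tau\cup c_1\sigma^1\cup\cdots\cup c_s\sigma^s.
\]

Let $\mR$ be the set of isomorphism classes of modules $M$ such that no $S_a$ is a direct summand of $M$, and $M\oplus S^\bm$ has type $\tau[\bc]$ for some $\bm,\bc\in\N^s$. Put $\bj=\bc-\bm\in\Z^s$. By \eqref{eq:orth} and Lemma~\ref{lem:scott},
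\begin{align}
\dim M&=n+\sum_aj_ad_a,\label{eq:dimM}\\
\hom(S_a,M)+\hom(M,S_a)&=\chi_a+2e_aj_a+p(S_a,M).\label{eq:homM}
\end{align}
The second equation shows that $\bj=\bj(M)$ depends only on $M$.

\begin{prop}\label{prop:normal}
\begin{enumerate}
\item For each $\bc\in\N^s$, the modules $M\oplus S^{\bc-\bj(M)}$, with $M\in\mR$ and $\bj(M)\le\bc$ componentwise, represent each isomorphism class of type $\tau[\bc]$ exactly once.
\item Every $M\in\mR$ has dimension at most $2n-\sum_ad_a\chi_a/e_a$. In particular $\mR$ is finite.
\item If $\mR$ is nonempty, then some $M\in\mR$ satisfies $p(S_a,M)=0$ for all $a$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This follows from the Krull--Schmidt theorem and the cancellation law for $\cup$.

(2) The largest submodule of $M$ which is a sum of copies of $S_a$ has length $\hom(S_a,M)/e_a$. The largest such quotient has length $\hom(M,S_a)/e_a$. Since $S_a$ is simple and is not a summand of $M$, every composite $S_a\to M\to S_a$ is zero. So this submodule maps to zero in this quotient. By \eqref{eq:homM}, $S_a$ therefore occurs at least $\chi_a/e_a+2j_a$ times as a composition factor of $M$. Together with \eqref{eq:dimM}, this gives
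\[
\dim M\ge\sum_ad_a(\chi_a/e_a+2j_a)=\sum_ad_a\chi_a/e_a+2(\dim M-n),
\]
which is the stated bound.

(3) Among the modules of all the types $\tau[\bc]$, choose $V$ with $\sum_bp(S_b,V)$ minimal. Suppose $p(S_a,V)>0$ for some $a$. Take a locally split extension
\[
0\to V\to V'\to S_a\to0
\]
which is not split. The type of $V'$ is again of the form $\tau[\bc]$.

A map $S_b\to V'$ with nonzero composite to $S_a$ would split the extension. Hence $\hom(S_b,V')=\hom(S_b,V)$ for all $b$. Next, pushing the extension out along a map $V\to S_b$ gives a locally split extension of $S_a$ by $S_b$. It splits, because $p(S_a,S_b)=0$. So every map $V\to S_b$ extends to $V'$, and
\[
\hom(V',S_b)=\hom(V,S_b)+\hom(S_a,S_b).
\]
On the other hand, passing from $V$ to $V'$ increases $\chi(\sigma^b,\cdot)$ by $2\hom(S_a,S_b)$, by \eqref{eq:orth}. Lemma~\ref{lem:scott} now yields
\[
p(S_b,V')=p(S_b,V)-\hom(S_a,S_b)\qquad\text{for all }b.
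\]
This contradicts the choice of $V$. Thus $p(S_a,V)=0$ for all $a$, and the same holds for the summand $M\in\mR$ of $V$ given by (1).
\end{proof}

\subsection{Rationality and exact degrees}

We keep the notation of the previous subsection.

\begin{thm}\label{thm:multi}
There is a rational function $F\in\Q(y_1,\ldots,y_s)$ such that
\[
A(\tau[\bc])=o(S^\bc)\;q^{\sum_ac_a\delta(\sigma^a,\tau)}\,F(q^{-c_1},\ldots,q^{-c_s})\qquad\text{for all }\bc\in\N^s.
\]
The denominator of $F$ can be taken to be a product of factors $1-q_a^{-l}y_a^{e_a}$ with $l\ge1$. Either $F=0$, or $F(0,\ldots,0)>0$.
\end{thm}

\begin{proof}
Put $y_a=q^{-c_a}$. Let $M\in\mR$ satisfy $\bj=\bj(M)\le\bc$, and let $V=M\oplus S^{\bc-\bj}$. Then
\begin{equation}\label{eq:ratio}
\frac{o(V)}{o(S^\bc)}=\frac{|\Aut_{\gamma_3}V|}{|\Aut_{\gamma_3}S^\bc|}\cdot\frac{|\Aut_\Gamma S^\bc|}{|\Aut_\Gamma V|}.
\end{equation}
We compute both factors by Lemma~\ref{lem:aut}.

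As a module for $\gamma_3$, the space $V$ is $V_{\tau_3}\oplus S^\bc$. For each block $J=\Fq[t]/(f^r)$ occurring in $\tau_3$, let $m(J)$ and $m_a(J)$ be its multiplicities in $\tau_3$ and $\sigma^a_3$. The first factor in \eqref{eq:ratio} equals $B(y)\prod_ay_a^{-2\langle\sigma_3^a,\tau_3\rangle}$, where
\begin{equation}\label{eq:B}
B(y)=q^{\langle\tau_3,\tau_3\rangle}\prod_J\prod_{l=1}^{m(J)}\Big(1-q_f^{-l}\prod_ay_a^{d(f)m_a(J)}\Big).
\end{equation}
This polynomial does not depend on $M$, and $B(0)>0$.

For the second factor, \eqref{eq:homM} shows that $\dim\End_\Gamma V-\dim\End_\Gamma S^\bc$ equals
\[
\hom(M,M)+\sum_a\Big((c_a-j_a)\big(\chi_a+2e_aj_a+p(S_a,M)\big)+e_a(c_a-j_a)^2-e_ac_a^2\Big).
\]
This is $\sum_ac_a\big(\chi_a+p(S_a,M)\big)$ plus a term independent of $\bc$. Also, the ratio $\varphi_{c_a}(q_a^{-1})/\varphi_{c_a-j_a}(q_a^{-1})$ equals $C_{a,j_a}(y_a)$, where
\[
C_{a,j}(y)=\begin{cases}\prod_{l=0}^{j-1}(1-q_a^ly^{e_a})&\text{if }j\ge0,\\[3pt]
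\prod_{l=1}^{-j}(1-q_a^{-l}y^{e_a})^{-1}&\text{if }j<0.\end{cases}
\]
So the second factor in \eqref{eq:ratio} is $\kappa_M\prod_ay_a^{\chi_a+p(S_a,M)}C_{a,j_a}(y_a)$, for a rational number $\kappa_M>0$ independent of $\bc$.

If $0\le c_a<j_a$, then $C_{a,j_a}(q^{-c_a})=0$. We may therefore drop the condition $\bj(M)\le\bc$ when we sum over $M$. By \eqref{eq:A} and Proposition~\ref{prop:normal}(1), the formula of the theorem holds with
\begin{equation}\label{eq:F}
F(y)=B(y)\sum_{M\in\mR}\kappa_M\prod_ay_a^{p(S_a,M)}\,C_{a,j_a(M)}(y_a).
\end{equation}
The sum is finite by Proposition~\ref{prop:normal}(2). If $\mR$ is empty, then $F=0$. Otherwise $F(0)>0$ by Proposition~\ref{prop:normal}(3).
\end{proof}

\subsection{The stable directions}

The degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{thm}\label{thm:directions}
Let $S$ be a completely reducible module of type $\sigma$, and write $S^c=S^{\oplus c}$. The following are equivalent.
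\begin{enumerate}
\item $S$ is rigid.
\item For every triple $\tau$, the number $N(\tau\cup c\sigma)$ is constant for large $c$.
\item For every triple $\tau$, the ratio $A(\tau\cup c\sigma)/o(S^c)$ is a rational function of $q^c$.
\end{enumerate}
If they hold, then $A(c\sigma)=o(S^c)$, and the rational function in {\rm(3)} is either zero or of degree exactly $\delta(\sigma,\tau)$.
\end{thm}

\begin{proof}
Suppose $S$ is rigid. Write $S=\bigoplus_aS_a^{\oplus n_a}$, with the $S_a$ simple and pairwise nonisomorphic and with $n_a\ge1$. Since $p$ is additive, $\bigoplus_aS_a$ is rigid. Take $\bc=(cn_1,\ldots,cn_s)$. By Proposition~\ref{prop:normal}, $N(\tau\cup c\sigma)=|\mR|$ for large $c$, which gives (2). Theorem~\ref{thm:multi} gives (3) and the degree, since $\sum_an_a\delta(\sigma^a,\tau)=\delta(\sigma,\tau)$. If $\tau$ has size $0$, then $\mR=\{0\}$ by Proposition~\ref{prop:normal}(2). Hence $A(c\sigma)=o(S^c)$.

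Suppose $S$ is not rigid. We show that (2) and (3) fail for the triple of size $0$. Choose a locally split extension $0\to S\to S'\to S\to0$ which is not split, and put $e=\hom(S,S)$. The identity of $S$ does not lift to $S'$, so
\[
\hom(S,S')<2e,\qquad \hom(S',S')\le2\hom(S,S')<4e.
\]
The modules $(S')^{b}\oplus S^{2c-2b}$, for $0\le b\le c$, all have type $2c\sigma$. They are distinguished by $\hom(S,\cdot)$. So $N(2c\sigma)>c$, and (2) fails. Next, by \eqref{eq:A} and Lemma~\ref{lem:aut},
\[
\frac{A(2c\sigma)}{o(S^{2c})}\ge\frac{|\Aut_\Gamma S^{2c}|}{|\Aut_\Gamma(S')^{c}|}\ge\kappa\,q^{4ec^2-(4e-1)c^2}=\kappa\,q^{c^2},
\]
where $\kappa>0$ does not depend on $c$. A rational function of $q^{2c}$ cannot grow this fast, so (3) fails.
\end{proof}

\begin{rem}
If the three types in $\sigma$ are semisimple, then the semisimplification of a module of type $\sigma$ again has type $\sigma$. So the theorem applies to every triple of semisimple classes with $A(\sigma)\ne0$.
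\end{rem}

\subsection{Arbitrary eigenvalues}

For the simplest rigid directions no normalization is needed, and we obtain polynomials.

\begin{cor}\label{cor:eigen}
Let $\bmu,\bnu$ be types in $G_n$, and let $\bla$ be a modified type with $n_\bla\le n$. Let $f_1,\ldots,f_s\in\Phi$ be distinct. For $\bc\in\N^s$, put $\brho=\bigcup_a(1^{c_a})_{f_a}$. Then
\[
A\big(\bla^{\uparrow(n+\|\brho\|)},\ \bmu\cup\brho,\ \bnu\cup\brho\big)
\]
is a polynomial in the variables $x_a=q_{f_a}^{c_a}$. If it is nonzero, then all of its monomials divide
\[
\prod_ax_a^{\|\bla\|+\ell(\bnu(f_a))-\ell(\bmu(f_a))},
\]
and this monomial occurs with a positive coefficient.
\end{cor}

\begin{proof}
Let $S_a=\Fq[t]/(f_a)$, with $\gamma_1$ acting as $1$ and $\gamma_2$ as $t$. It is simple, and $e_a=d_a=d(f_a)$. We have $\chi(\sigma^a,\sigma^b)=2\hom(S_a,S_b)$, so $\bigoplus_aS_a$ is rigid. Clearly $o(S^\bc)=1$. For $\tau=(\bla^{\uparrow n},\bmu,\bnu)$ we have $\langle\sigma^a_1,\tau_1\rangle=d_a(n-\|\bla\|)$, and hence
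\[
\delta(\sigma^a,\tau)=d_a\big(\|\bla\|+\ell(\bnu(f_a))-\ell(\bmu(f_a))\big).
\]
By Lemma~\ref{lem:scott}, $d_a$ divides $p(S_a,M)$ for every module $M$. It follows from \eqref{eq:B} and \eqref{eq:F} that $A(\tau[\bc])$ has the form $P(x)/\prod_aD_a(x_a)$, where $P$ and the $D_a$ are polynomials over $\Q$.

A rational function of one variable over $\Q$ which takes integer values at infinitely many integers is a polynomial. So the remainder of $P$ on division by $D_a(x_a)$ vanishes whenever the other variables are specialized to $x_b=q_{f_b}^{c_b}$. These specializations are Zariski dense, and therefore $D_a$ divides $P$. The $D_a$ involve different variables, so their product divides $P$. Thus $A(\tau[\bc])$ is a polynomial in $x$. Consequently $F$ is a Laurent polynomial. Being regular at the origin, it is a polynomial, and the last assertion follows from Theorem~\ref{thm:multi}.
\end{proof}

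\section{Computations}\label{sec:comp}

We now compute some structure constants which illustrate Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Products of two reflections}

\begin{example}\label{ex:refl}
Let $\xi,\eta\in\Fq^*$, and take $\bla=(1)_{t-\xi}$, $\bmu=(1)_{t-\eta}$, $\bnu=(1)_{t-\xi\eta}$. Then $\delta=1$. Fix $k=1+w\otimes\psi$ of modified type $\bnu$. If $h-1$ and $k-h$ both have rank one, then $h-1$ has the same image or the same kernel as $k-1$. So $h-1=w\otimes\phi$ with $\phi(w)=\eta-1$, or $h-1=v\otimes\psi$ with $\psi(v)=\eta-1$. Each family has $q^{n-1}$ members. They overlap in the elements $h=1+z(k-1)$, where $z\in\Fq$ and $z(\xi\eta-1)=\eta-1$. After discarding $h=1$ and $h=k$, we find
\[
a^\bnu_{\bla\bmu}(n)=2q^{n-1}-\begin{cases}
1&\text{if }\xi,\eta,\xi\eta\ne1,\\
2&\text{if exactly one of $\xi,\eta$ is }1,\\
0&\text{if }\xi\eta=1\text{ and }\xi\ne1,\\
q+2&\text{if }\xi=\eta=1.
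\end{cases}
\]
The third case shows that $m<\delta$ can occur in Theorem~\ref{thm:A}.
\end{example}

\subsection{A conjecture of Wan and Wang}

The following formula is \cite[Conjecture 5.1(3)]{WW19}, which contains parts (1) and (2) of that conjecture. When the eigenvalue $1$ is not involved, its degrees $2,1,\ldots,1$ are those given by Corollary~\ref{cor:eigen}. The correspondence between length-additive factorizations and direct sum decompositions used below is well known; cf.\ \cite{HLR17}.

\begin{prop}\label{prop:WW}
Let $f_1=t-\xi,f_2,\ldots,f_s\in\Phi$ be distinct. Let $\bla=(1)_{t-\xi}$ and $\bmu=\bigcup_a(1^{c_a})_{f_a}$. Then
\[
a^{\bla\cup\bmu}_{\bla\bmu}=q^{c_1}[c_1+1]\prod_{a=2}^s\big(2q_{f_a}^{c_a}-1\big).
\]
\end{prop}

\begin{proof}
Let $k$ have modified type $\bla\cup\bmu$. Put $W=W_k$ and $T=k|_W$, so that $T$ is semisimple of type $\bla\cup\bmu$. For a factorization $k=gh$ of the required kind, \eqref{eq:cocycle} gives $W=W_g\oplus W_h$ and $h=1+\pi(k-1)$, where $\pi$ is the projection onto $W_h$ along $W_g$.

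Conversely, let $W=X\oplus Y$ with $X$ a line, let $\pi$ be the projection onto $Y$, and put $h=1+\pi(k-1)$. Then $(h-1)$ has image $Y$, and $h|_Y=T_Y:=\pi T|_Y$. If $T_Y$ has type $\bmu$, then $h$ is invertible, and $kh^{-1}$ is a reflection of determinant $\xi$. Write $X=\Fq v$ and $Y=\ker\phi$ with $\phi(v)=1$. We conclude that $(q-1)a^{\bla\cup\bmu}_{\bla\bmu}$ is the number of such pairs $(v,\phi)$ for which $T_Y$ has type $\bmu$.

Extend scalars to $\overline{\mathbb F}_q$, and decompose $v=\sum v_\theta$ and $\phi=\sum\phi_\theta$ according to the eigenspaces $W_\theta$ of $T$. We have
\[
\ker(T_Y-\theta)=\{w\in Y\mid(T-\theta)w\in\overline{\mathbb F}_qv\}.
\]
If $v_\theta\ne0$, this is $W_\theta\cap Y$. If $v_\theta=0$, it is the intersection of $Y$ with a space of dimension $\dim W_\theta+1$. So its dimension is at least $\dim W_\theta$ if and only if $v_\theta=0$ or $\phi_\theta=0$.

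For $T_Y$ to have type $\bmu$, this condition must hold for all $\theta\ne\xi$. It is also sufficient. Indeed $\ker(T_Y-\xi)$ contains $W_\xi\cap Y$, which has dimension at least $c_1$, so the eigenspaces of $T_Y$ then fill $Y$ and have the required dimensions.

For each $a\ge2$, the condition says that the $f_a$-primary component of $v$ or of $\phi$ vanishes. This leaves $2q_{f_a}^{c_a}-1$ choices. The equation $\phi(v)=1$ becomes $\phi_\xi(v_\xi)=1$, which has $q^{c_1}(q^{c_1+1}-1)$ solutions. The formula follows.
\end{proof}

\subsection{Hypergeometric directions}

\begin{example}\label{ex:hyper}
Let $P,Q\in\Fq[t]$ be coprime monic polynomials of degree $d\ge2$ with nonzero constant terms. Let $\gamma_2,\gamma_3$ act on $S=\Fq^d$ by their companion matrices. Then $\gamma_1-1$ has rank one. These are the hypergeometric triples of Levelt; cf.\ \cite{BH89}.

If $S$ had a proper nonzero submodule over $\overline{\mathbb F}_q$, then $\gamma_1$ would act trivially on it or on the quotient, and $P,Q$ would have a common root. So $S$ is absolutely simple. Its type $\sigma$ satisfies
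\[
\chi(\sigma,\sigma)=\big((d-1)^2+1\big)+d+d-d^2=2,
\]
so $S$ is rigid.

Suppose $\eta\in\Fq^*$ is not a root of $PQ$. Let $T$ be the one-dimensional module with $\gamma_1=1$ and $\gamma_2=\eta$, and let $\tau$ be its type. Then $\chi(\sigma,\tau)=-1$ and $p(S,T)=p(T,S)=\delta(\sigma,\tau)=1$. By Proposition~\ref{prop:normal}(2), each $M\in\mR$ has $j=0$ or $j=1$. In the first case $M=T$.

In the second case, \eqref{eq:homM} shows that $M$ is a nonsplit extension of $S$ by $T$ or of $T$ by $S$. It is locally split, since over each $\langle\gamma_i\rangle$ its middle term is isomorphic to the sum of its ends. There is one such module in each order. Its endomorphism ring is $\Fq$, and $|\Aut_\Gamma(M\oplus S^{c-1})|=(q-1)q^{c-1}|G_{c-1}|$. So the three elements of $\mR$ contribute $1$, $q^c-1$ and $q^c-1$ to \eqref{eq:ratio}, and
\[
A(\tau\cup c\sigma)=(2q^c-1)\,A(c\sigma).
\]
\end{example}

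\section{Discussions}\label{sec:disc}

We close with three questions which this paper leaves open.

\begin{enumerate}
\item Complete reducibility cannot simply be omitted from Theorem~\ref{thm:directions}. A nonsplit extension $M$ in Example~\ref{ex:hyper} is rigid, but it has the same type as $S\oplus T$, so condition (2) of the theorem fails for it. For an arbitrary module of type $\sigma$, condition (2) forces $N(c\sigma)=1$ for all $c$, as one sees by forming direct sums. Is this also sufficient? That would be the full analogue of the theorem of Sam and Snowden \cite{SS16}. We have proved it only when $\sigma$ is the type of a completely reducible module.

\item Theorem~\ref{thm:threshold} reduces the vanishing of $b^\bnu_{\bla\bmu}$ to a question about one finite group, but it gives no closed criterion in terms of $\bla,\bmu,\bnu$. Finding one is a form of the Deligne--Simpson problem for $GL_\infty(q)$.

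\item Each polynomial $P_\fs$ has only nonnegative real roots, so the absolute values of its coefficients form a log-concave sequence. Is the sequence $b_0,\ldots,b_m$ of Theorem~\ref{thm:A} always log-concave?
\end{enumerate}

\end{document}
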